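\documentclass[aps,prb,onecolumn,10pt]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Shocks in a Lossy Nonlinear Transmission Line: Absence of Kinks and Spectral Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling fronts in the continuum model of a transmission line with nonlinear capacitors and two loss resistors. For an arbitrary voltage--charge relation, we show that a front exists exactly when a chord condition holds. It is then unique and monotone, and it is never a kink. We next consider the full variable-coefficient spectral problem for shocks of arbitrary amplitude with nonsonic end states. A shock is spectrally stable, for any values of the resistances, if the local sound speed does not decrease in the subsonic part of the front. If the dimensionless squared front speed is at least $10^3$, every such shock is spectrally stable, whatever the shape of the increasing voltage--charge relation. The proofs use cones in the space of perturbations whose invariance does not depend on that shape. As a consequence, the inverse-design approach realizes any smooth monotone profile with suitable exponential tails as a spectrally stable shock.
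\end{abstract}


\maketitle

\section{Introduction}

In a transmission line loaded with nonlinear capacitors, different parts of a signal travel at different speeds. An edge of the signal therefore steepens until losses balance the nonlinearity and a front of permanent shape is formed~\cite{landauer}. The effect is used to generate short electrical transients~\cite{rodwell}. Such a front is useful only if small disturbances do not grow on it.

Kogan~\cite{kogan} studied these fronts in a line with a resistor $R_L$ across each inductor and a resistor $R_C$ in series with each capacitor. He prescribed the profile and reconstructed the voltage--charge relation that supports it. He found that the admissible fronts of a five-parameter family, and more generally those with an exponential trailing edge, are shocks and not kinks. He also showed that short waves are damped when the coefficients of the linearized equations are frozen. Two questions remain open in that work, including its revision of December 2026. Can some other voltage--charge relation support a kink? Can a shock have a growing global mode? The first question is natural because kinks do occur when the discreteness of the line is retained~\cite{kogan-discrete}.

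For $R_L=\infty$ the continuum equations become those of a viscoelastic medium with constant viscosity, for which much is known. Weak viscous shocks were treated by the energy method of Matsumura and Nishihara~\cite{mn} and Goodman~\cite{goodman}. Vasseur and Yao~\cite{vy} and He and Huang~\cite{hh} removed the restriction on the amplitude for convex pressure laws by introducing an effective velocity. A stress with one inflection point was considered by Kawashima and Matsumura~\cite{km}, by Matsumura and Mei~\cite{mm} and, at arbitrary amplitude, by Mei and Yuan~\cite{my}. These results do not apply when both resistors are present. The dissipation then depends on the state, a dispersive term appears, and the spectral problem is of fourth order.

In the present work we answer the first question in full: the continuum line has no kinks. For the second question, we prove spectral stability at arbitrary amplitude in two situations. In the first, the resistances are arbitrary, and the sound speed is nondecreasing wherever it exceeds the speed of the front. In the second, the product $R_CR_L$ lies below an explicit threshold, and the increasing voltage--charge relation is arbitrary. It may have any number of inflection points, and the sound speed may vary by any factor inside the front. Outside these two situations we exclude only real unstable eigenvalues. The precise statement is given in Sec.~\ref{statement}.

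We use several standard tools: the comparison principle for cooperative systems~\cite{smith}, the Evans function~\cite{pw,gz}, and indefinite quadratic forms as a test for exponential dichotomy~\cite{coppel}. The form used in Sec.~\ref{subsonic} adapts the weight of Ref.~\cite{mn} and the effective velocity of Ref.~\cite{vy}. The main new ingredients are the cones of Sec.~\ref{arbitrary}, which are invariant for every positive sound-speed profile.

\section{The Lossy Transmission Line: Continuum Equations}

Let $Q$ be the capacitor charge, $V(Q)$ the capacitor voltage, $I$ the inductor current and $L$ the inductance. With $z$ measured in periods of the line, the continuum limit of Kirchhoff's laws is~\cite{kogan}
\begin{equation}
\label{pde}
\partial_tQ=-\partial_zI-\frac{L}{R_L}\partial^2_{zt}I,\qquad
L\partial_tI=-\partial_zV(Q)-R_C\partial^2_{zt}Q .
\end{equation}
For a wave moving with speed $U>0$ we set
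\begin{equation}
\theta=\frac{R_L(t-z/U)}{L},\qquad W=\frac{L^2U^2}{R_CR_L}.
\end{equation}
From now on $I$ is measured in units of $U$, and $V$ in units of $R_CR_L/L$. Then $w=dV/dQ$ is the squared local sound speed, in the units in which $W$ is the squared front speed. We call a point of the front subsonic if $w>W$ there. A prime denotes $d/d\theta$.

Integrating once and absorbing the constants into $I$ and $V$, we obtain the traveling-wave system
\begin{equation}
\label{tw}
I'=Q-I,\qquad Q'=WI-V(Q).
\end{equation}
A front is a solution with finite limits for which $Q(-\infty)=Q_1$ differs from $Q(+\infty)=Q_2$. The state $Q_1$ lies ahead of the front. Both limits are equilibria, so the function
\begin{equation}
F(Q)=WQ-V(Q)
\end{equation}
vanishes at $Q_1$ and $Q_2$. Thus $W$ is the slope of the chord of $V$ between these points. We write $w_i=w(Q_i)$. A front with $w_1<W$ is a shock if $w_2>W$ and a kink if $w_2<W$.

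\section{Traveling-Wave Equation}

In this section $V$ is any continuously differentiable function, and $w$ may have either sign.

\subsection{The Absence of Kinks}

The slopes $j=I'$ and $g=Q'$ of a nonconstant solution satisfy
\begin{equation}
\label{slopes}
j'=g-j,\qquad g'=Wj-wg,
\end{equation}
and never vanish together. It follows that
\begin{equation}
\label{product}
(jg)'=g^2+Wj^2-(1+w)jg,
\end{equation}
so $jg$ can pass through zero only upward.

Suppose that $jg\le0$ at some point of a front. Then $jg<0$ at all earlier points, where $(j^2)'=2jg-2j^2<0$. Hence $|j|$ stays away from zero as $\theta\to-\infty$, which contradicts the boundedness of $I$. Therefore $jg>0$ everywhere, and every front is strictly monotone.

By Eq.~\eqref{tw}, $F(Q)=Wj+g$. This has the sign of $Q'$, and we arrive at Oleinik's chord condition~\cite{oleinik},
\begin{equation}
\label{chord}
(Q_2-Q_1)F(Q)>0\quad\text{for all $Q$ strictly between $Q_1$ and $Q_2$}.
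\end{equation}
Since $dF/dQ=W-w$, Eq.~\eqref{chord} implies $w_1\le W\le w_2$. Thus \emph{no voltage--charge relation supports a kink}.

\subsection{Existence and Uniqueness}

Conversely, let $W>0$, $F(Q_1)=F(Q_2)=0$, and let Eq.~\eqref{chord} hold. Reversing the signs of $Q$, $I$ and $V$ if necessary, we take $Q_2>Q_1$.

Consider the orbit starting at $I=Q=Q_*$, where $Q_1<Q_*<Q_2$. Initially $j=0$ and $g>0$, so by Eq.~\eqref{product} both slopes are positive afterward. The orbit stays in the compact region
\begin{equation}
Q_1\le Q\le Q_2,\qquad V(Q)/W\le I\le Q,
\end{equation}
whose only equilibria are its two tips. It therefore tends to the tip $Q_2$. Choose the origin of $\theta$ so that $Q(0)=(Q_1+Q_2)/2$, and let $Q_*\to Q_1$. The starting time tends to $-\infty$, and a subsequence of the orbits converges to a monotone orbit defined for all $\theta$. This orbit joins the two tips.

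Any front is a graph $I(Q)$ satisfying $dI/dQ=(Q-I)/(WI-V)$. The derivative of the right-hand side with respect to $I$ is $-F/(WI-V)^2<0$. The distance between two such graphs therefore cannot increase with $Q$, and it tends to zero at $Q_1$. Hence \emph{a front exists if and only if the chord condition holds, and it is unique up to translation}.

\section{Spectral Problem}

\subsection{The Stability Theorem}
\label{statement}

From here on, $w=w(\theta)$ denotes the squared sound speed along the front. We assume that
\begin{equation}
\label{hyp}
w\in C^1(\mathbb R),\qquad \inf w>0,\qquad w_1<W<w_2,
\end{equation}
and that $w$ approaches its limits exponentially. These assumptions hold for every front with nonsonic end states if $V\in C^2$ and $dV/dQ>0$ on the closed interval between them.

We add to the charge and the current small perturbations $\phi(\theta)$ and $\psi(\theta)$, each multiplied by $\exp(\lambda R_Lt/L)$. With $D=\lambda+d/d\theta$, the linearization of Eq.~\eqref{pde} is~\cite{kogan}
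\begin{equation}
\label{eig}
D\phi=(1+D)\psi',\qquad WD\psi=\bigl[(w+D)\phi\bigr]'.
\end{equation}
At $\lambda=0$, a localized solution $(\psi,\phi)$ obeys Eq.~\eqref{slopes}. That system is a saddle at $-\infty$, so the solution is a multiple of the translation mode $(I',Q')$. We call the shock spectrally stable if Eq.~\eqref{eig} has no other $L^2$ spectrum in $\re\lambda\ge0$.

\medskip\noindent\textbf{Theorem.} \emph{Under the above assumptions, a shock of any amplitude is spectrally stable if at least one of the following conditions holds:}
\begin{itemize}
\item[(a)] \emph{$w'(\theta)\ge0$ at every point where $w(\theta)>W$;}
\item[(b)] \emph{$W\ge10^3$, that is, $R_CR_L\le10^{-3}(LU)^2$.}
\end{itemize}
\emph{Even if neither condition holds, there is no positive real eigenvalue.}\medskip

The speed $U$ is fixed by the end states and does not depend on the resistances. Condition (b) can thus be met, for any given shock, by reducing $R_C$. The proof occupies the rest of this section and the next two. It uses only the stated properties of the function $w(\theta)$.

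\subsection{The Evans Function}

For $\lambda\ne0$ we introduce
\begin{equation}
y=\frac{(w+D)\phi}{W},\qquad u=\frac{y-\psi}{\lambda},\qquad
\Phi=\frac{(1+D)\psi-\phi}{\lambda}.
\end{equation}
Equation~\eqref{eig} is then equivalent to
\begin{equation}
\label{sys}
\Phi'=\phi,\qquad u'=y-\lambda u,\qquad
y'=\phi+\lambda(\Phi+u)-y,\qquad \phi'=Wy-(w+\lambda)\phi,
\end{equation}
with $\psi=y-\lambda u$. We write this system as $Y'=MY$, where $Y=(\Phi,u,y,\phi)^T$, and consider it also at $\lambda=0$. The eigenvalues $\mu$ of the limiting matrices $M_1$ and $M_2$ satisfy
\begin{equation}
\label{char}
\mu^2(1+\lambda+\mu)(w_i+\lambda+\mu)=W(\lambda+\mu)^2 .
\end{equation}

Let $\re\lambda\ge0$ and $\lambda\ne0$. A root $\mu=ik$ with real $k\ne0$ would make $\lambda+ik$ a zero of the polynomial $(W+k^2)x^2+k^2(1+w_i)x+k^2w_i$. This is impossible because its coefficients are positive. The root $\mu=0$ requires $\lambda=0$. For large real $\lambda$, two roots tend to $\pm\sqrt W$ and two behave as $-\lambda$. By continuity, exactly one root $\mu_i(\lambda)$ has positive real part, and the other three have negative real part.

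As $\lambda\to0$, the root $\mu_1$ tends to the positive solution of $(1+\mu)(w_1+\mu)=W$, while $\mu_2\to0$. Equation~\eqref{char} then gives $(1+\lambda/\mu_2)^2\to w_2/W$. Since $\lambda/\mu_2$ is continuous, and positive for $\lambda>0$, its limit is $\sqrt{w_2/W}-1>0$. The right eigenvector of $M_1$ and the left eigenvector of $M_2$,
\begin{align}
\mathbf r&=\left(1,\ \frac{\mu_1(w_1+\lambda+\mu_1)}{W(\lambda+\mu_1)},\
\frac{\mu_1(w_1+\lambda+\mu_1)}{W},\ \mu_1\right)^T,\\
\mathbf l&=\left(\frac{\lambda}{\mu_2},\ \frac{\lambda}{\lambda+\mu_2},\ 1,\
\frac{1+\lambda/\mu_2}{w_2+\lambda+\mu_2}\right),
\end{align}
are therefore continuous in the closed right half-plane and analytic inside it. All their components are positive for real $\lambda\ge0$.

Let $Y_-\sim\mathbf r\,e^{\mu_1\theta}$ as $\theta\to-\infty$ be the solution of Eq.~\eqref{sys} defined by
\begin{equation}
\label{volterra}
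e^{-\mu_1\theta}Y_-(\theta)=\mathbf r+\int_{-\infty}^{\theta}
e^{(M_1-\mu_1)(\theta-s)}\bigl[M(s)-M_1\bigr]e^{-\mu_1s}Y_-(s)\,ds .
\end{equation}
In the same way, let the row $Y_+\sim\mathbf l\,e^{-\mu_2\theta}$ as $\theta\to+\infty$ solve the adjoint equation $Y_+'=-Y_+M$. The root $\mu_i$ has the largest real part, so $\|e^{(M_i-\mu_i)s}\|\le C(1+s)^3$ for $s\ge0$, locally uniformly in $\lambda$. The iterations of both Volterra equations therefore converge. The Evans function
\begin{equation}
\mathcal D(\lambda)=Y_+(\theta)Y_-(\theta)
\end{equation}
does not depend on $\theta$. It is analytic for $\re\lambda>0$ and continuous for $\re\lambda\ge0$. Both $Y_\pm$ and $\mathcal D$ depend continuously on changes $\delta w$ measured by $\int(1+|\theta|)^3|\delta w|\,d\theta$.

For $\lambda\ne0$, the solutions bounded at $-\infty$ are the multiples of $Y_-$. Those bounded at $+\infty$ decay exponentially and form the three-dimensional space annihilated by $Y_+$. Thus $\lambda$ is an eigenvalue exactly when $\mathcal D(\lambda)=0$, and in that case $Y_-\to0$ at $+\infty$.

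There is no other spectrum in this region. Indeed, the limiting matrices have no imaginary eigenvalues and have unstable spaces of equal dimension. By Palmer's theorem~\cite{palmer,sandstede}, $d/d\theta-M$ is then a Fredholm operator of index zero from $H^1$ to $L^2$.

For real $\lambda\ge0$, the off-diagonal entries of $M$ are nonnegative. Positivity of the components is then preserved by $Y_-$ forward in $\theta$ and by $Y_+$ backward. Hence
\begin{equation}
\label{real}
\mathcal D(\lambda)>0\qquad\text{for all real }\lambda\ge0 .
\end{equation}
This proves the last assertion of the theorem.

\subsection{Invariant Cones}
\label{cones}

We shall use two elementary facts. The first is the comparison principle~\cite{smith}. Suppose that real functions satisfy
\begin{equation}
\label{coop}
x_1'\ge a_{11}x_1+a_{12}x_2,\qquad x_2'\ge a_{21}x_1+a_{22}x_2,
\end{equation}
with continuous coefficients and $a_{12},a_{21}\ge0$. If $x_1,x_2\ge0$ at some point, this remains true afterward.

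For the second, fix $\lambda\ne0$ with $\re\lambda\ge0$. Let $\mathcal C\subset\mathbb C^4$ be a closed set with nonempty interior, invariant under multiplication by complex numbers. Suppose that solutions cannot leave $\mathcal C$, either when $w\equiv w_1$ or for the actual $w$ on $\theta\le\theta_*$. Then \emph{$Y_-(\theta)\in\mathcal C$ for all $\theta\le\theta_*$}.

To see this, take a vector in $\mathcal C$ with a nonzero spectral component along $\mathbf r$. Its image under $e^{(M_1-\mu_1)s}$ converges to a nonzero multiple of $\mathbf r$ as $s\to\infty$, so $\mathbf r\in\mathcal C$. If $w$ is replaced by $w_1$ for $\theta<-n$, the corresponding solution $Y_-$ lies in $\mathcal C$. It remains to let $n\to\infty$.

\section{Shocks with a Monotone Subsonic Part}
\label{subsonic}

Assume condition (a). There is then a point $\theta_*$ such that $w\le W$ for $\theta\le\theta_*$, while $w>W$ and $w'\ge0$ for $\theta>\theta_*$. Let $\re\lambda\ge0$ and $\lambda\ne0$. In the variables
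\begin{equation}
v=u-\phi/W,\qquad \eta=\Phi-\psi,\qquad b=u-\eta,
\end{equation}
Eq.~\eqref{sys} becomes
\begin{equation}
u'=\psi,\qquad \psi'=W(u-v)-\psi+\lambda\eta,\qquad
b'=\lambda\eta,\qquad v'=w(u-v)-\lambda v .
\end{equation}
Define
\begin{equation}
B=\tfrac12\bigl(|u|^2-|v|^2\bigr),\qquad
H=\re(\bar u\psi)+B-\tfrac12|b|^2,\qquad d=|u-v|^2 .
\end{equation}
Using $\re[\bar u(u-v)]=B+d/2$ and $\re[\bar v(u-v)]=B-d/2$, we find
\begin{align}
H'&=(W-w)B+|\psi|^2+\tfrac12(W+w)d+\re\lambda\,\bigl(|\eta|^2+|v|^2\bigr),\label{Hp}\\
B'&=H-(1+w)B+\tfrac12|b|^2+\tfrac12wd+\re\lambda\,|v|^2 .
\end{align}
Where $w\le W$, these equations imply inequalities of the form~\eqref{coop}. The cone $\{H\ge0,\ B\ge0\}$ is thus invariant there, and $u=1$, $v=\psi=b=0$ is an interior point. By Sec.~\ref{cones}, $H(\theta_*)\ge0$ on the solution $Y_-$.

For $\theta\ge\theta_*$ we use $\widehat H=H+\frac12(1-W/w)|v|^2$, which equals $H$ at $\theta_*$. Equation~\eqref{Hp} gives
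\begin{equation}
\widehat H'=|\psi|^2+\frac{|\phi|^2}{W}
+\re\lambda\left(|\eta|^2+\frac Ww|v|^2\right)+\frac{Ww'}{2w^2}|v|^2\ge0 .
\end{equation}
If $\mathcal D(\lambda)=0$, then $\widehat H\to0$ at $+\infty$. Being nonnegative and nondecreasing, $\widehat H$ vanishes for $\theta\ge\theta_*$, and so do $\psi$ and $\phi$. Equation~\eqref{sys} then gives $Y_-=0$, a contradiction. This proves the theorem under condition (a).

\section{Shocks with an Arbitrary Voltage--Charge Relation}
\label{arbitrary}

Now let $W\ge10^3$, with no restriction on the shape of $w$. We first exclude eigenvalues $\lambda=i\omega$ with real $\omega\ne0$. By complex conjugation it suffices to take $\omega>0$.

In Eq.~\eqref{sys}, $w$ enters only as a damping rate of $\phi$. We exploit this by pairing each quadratic form that does not contain $\phi$ with the part of its derivative that is linear in $\phi$.

\subsection{Low Frequencies}

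Let $0<\omega\le1$ and $A=\Phi+u+y$. Then
\begin{equation}
\label{lowsys}
\Phi'=\phi,\qquad A'=2\phi+\lambda\Phi,\qquad y'=\phi+\lambda A-(1+\lambda)y .
\end{equation}
With $\epsilon_1=\omega^2/100$ and $\epsilon_2=\omega/40$, define
\begin{equation}
\begin{aligned}
P_0&=\re(\Phi\bar A)-|\Phi|^2, & \ell_0&=A,\\
P_1&=\re(y\bar A)-\epsilon_1|A|^2, & \ell_1&=(1-4\epsilon_1)A+2y,\\
P_2&=\re\bigl[(1-\tfrac i2)y\bar A\bigr]-|y|^2-\epsilon_2|A|^2,\qquad
& \ell_2&=(1+\tfrac i2-4\epsilon_2)A-iy,
\end{aligned}
\end{equation}
and $E_k=\re(\phi\bar\ell_k)$. Equation~\eqref{lowsys} gives
\begin{equation}
P_k'=E_k+G_k,
\end{equation}
where the $G_k$ do not contain $\phi$, and $G_0=0$.

Let $\mathcal O$ be the open cone on which all six forms $P_k$, $E_k$ are positive. It contains the point $A=\phi=1$, $\Phi=y=1/2$. We claim that no solution leaves $\mathcal O$.

At a first point of exit, all six forms are nonnegative and at least one vanishes. Since $P_0'=E_0>0$ up to this point, $P_0$ is still positive, so $A\ne0$. We shall show that each of the other five forms has a strictly positive derivative if it vanishes. This is a contradiction, because the form was positive before.

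Write $y/A=\xi=\xi_1+i\xi_2$ and $\Phi/A=\zeta=\zeta_1+i\zeta_2$. The inequalities $P_k\ge0$ read
\begin{equation}
\label{region}
\bigl|\zeta-\tfrac12\bigr|\le\tfrac12,\qquad \xi_1\ge\epsilon_1,\qquad
\xi_1+\tfrac12\xi_2\ge|\xi|^2+\epsilon_2 .
\end{equation}
Apart from terms containing $\phi$, the derivatives of $y\bar A$, $|y|^2$ and $|A|^2$ are $|A|^2$ times
\begin{equation}
i\omega-\xi-i\omega\xi(1+\bar\zeta),\qquad 2\omega\xi_2-2|\xi|^2,\qquad -2\omega\zeta_2,
\end{equation}
respectively.

If $P_1=0$, then $\xi_1=\epsilon_1$, and Eq.~\eqref{region} gives $\xi_2\ge2(\epsilon_2-\epsilon_1)\ge0.03\,\omega$. Hence
\begin{equation}
\frac{G_1}{|A|^2}=-\xi_1+\omega\bigl[\xi_2(1+\zeta_1)-\xi_1\zeta_2\bigr]+2\epsilon_1\omega\zeta_2
\ge0.03\,\omega^2-\tfrac52\epsilon_1>0 .
\end{equation}

If $P_2=0$, the last relation in Eq.~\eqref{region} is an equality. Since $1+\bar\zeta$ lies within $1/2$ of $3/2$, we obtain
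\begin{equation}
\begin{aligned}
\frac{G_2}{|A|^2}&\ge\frac\omega2-\xi_1-\frac{\xi_2}2+2|\xi|^2
-\omega\left(\frac34\xi_1+\frac{\xi_2}2+\frac{\sqrt5}4|\xi|\right)-\epsilon_2\omega\\
&\ge\frac\omega4\left(2+\xi_1-\sqrt5\,|\xi|\right)-3\epsilon_2 ,
\end{aligned}
\end{equation}
where we used $\omega\le1$. Now $\sqrt5\,|\xi|\le|\xi|^2+5/4\le\xi_1+\xi_2/2+5/4$. Moreover, $\xi$ lies in the disk of center $\frac12+\frac i4$ and radius $\sqrt5/4$, so $\xi_2<0.81$. Therefore
\begin{equation}
\frac{G_2}{|A|^2}\ge\frac\omega4\left(\frac34-0.405\right)-0.075\,\omega>0 .
\end{equation}
In both cases $P_k'=E_k+G_k>0$.

We turn to the forms $E_k$. Writing $\ell_k=\alpha_kA+\beta_ky$ and using $\bar\lambda=-\lambda$, we find
\begin{equation}
E_k'=-wE_k+W\re(y\bar\ell_k)+\kappa_k|\phi|^2+\re(\phi\bar n_k),
\end{equation}
where
\begin{equation}
\kappa_k=\re(2\alpha_k+\beta_k),\qquad
n_k=\alpha_k\lambda(A+\Phi)+\beta_k(\lambda A-y).
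\end{equation}
When $E_k=0$, the term containing $w$ drops out, and
\begin{equation}
\label{Ek}
E_k'\ge W\re(y\bar\ell_k)-\frac{|n_k|^2}{4\kappa_k}.
\end{equation}
For $k=0$ we have $\kappa_0=2$ and $|n_0|\le2\omega|A|$. With $P_1\ge0$ this gives
\begin{equation}
\label{E0}
E_0'\ge\left(\frac W{100}-\frac12\right)\omega^2|A|^2>0 .
\end{equation}
For $k=1,2$ we have $\kappa_k\ge1.8$ and $|n_k|\le4\omega|A|+2|y|$. The subtracted term in Eq.~\eqref{Ek} is thus at most $4.5\,\omega^2|A|^2+1.2|y|^2$. On the other hand,
\begin{align}
\re(y\bar\ell_1)&=(1-4\epsilon_1)\re(y\bar A)+2|y|^2\ge0.009\,\omega^2|A|^2+2|y|^2,\\
\re(y\bar\ell_2)&=P_2+|y|^2+\epsilon_2\bigl[|A|^2-4\re(y\bar A)\bigr]
\ge\frac{\omega}{80}|A|^2+0.8|y|^2 .
\end{align}
In the last step we used $4|y||A|\le|A|^2/2+8|y|^2$. For $W\ge10^3$, Eq.~\eqref{Ek} gives $E_k'>0$, and the claim is proved.

The closure of $\mathcal O$ is also invariant, so it contains $Y_-(\theta)$ for all $\theta$. In particular, $P_0$ is nonnegative and nondecreasing along $Y_-$. If $\mathcal D(i\omega)=0$, then $P_0\to0$ at $+\infty$, so $P_0\equiv E_0\equiv0$. The first inequality in Eq.~\eqref{E0} then forces $A\equiv0$. The conditions $P_0\ge0$ and $P_2\ge0$ give $\Phi\equiv y\equiv0$, and hence $Y_-=0$. This is impossible, so $\mathcal D(i\omega)\ne0$ for $0<\omega\le1$.

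\subsection{High Frequencies}

Let $\omega\ge1$ and $f=(1+\lambda)\psi-\lambda\Phi$. In the variables $(\Phi,f,y,\phi)$, the equations for $\Phi$ and $\phi$ are unchanged, while
\begin{equation}
f'=\phi-(1+\lambda)f,\qquad y'=\phi+\chi,\qquad
\chi=\frac{\lambda^2\Phi-f}{1+\lambda}.
\end{equation}
Here one pair of forms suffices:
\begin{equation}
P=\re\bigl[(\tfrac12-\lambda)y\bar\Phi\bigr]-\tfrac38|f|^2,\qquad
E=\re(\phi\bar\ell)-\frac{\omega^2}{2W}|\phi|^2,
\end{equation}
where $\ell=(\frac12+\lambda)\Phi+(\frac12-\lambda)y-\frac34f$. The last term in $E$ cancels a term $\omega^2\re(\phi\bar y)$ in the derivative, which makes the estimates uniform in $\omega$. Differentiation gives
\begin{align}
P'&=E+\frac{\omega^2}{2W}|\phi|^2+G,\label{Pp}\\
E'&=WP-wE+WN+\left(\frac14+\frac{w\omega^2}{2W}\right)|\phi|^2+\re(\phi\bar n),\label{Ep}
\end{align}
with
\begin{align}
G&=\re\bigl[(\tfrac12-\lambda)\chi\bar\Phi\bigr]+\tfrac34|f|^2,\\
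N&=\re(y\bar\ell)-P=\tfrac12|y|^2-\tfrac34\re(y\bar f)+\tfrac38|f|^2,\\
n&=\tfrac12\lambda(y+\Phi)+\tfrac32\chi+\tfrac74f .
\end{align}

We estimate these three quantities in terms of $X=\omega|\Phi|$. The coefficient of $X^2$ in $G$ is $(\omega^2-\frac12)/(1+\omega^2)\ge\frac14$. The coefficient of the cross term has squared modulus $(\omega^2+\frac14)/[\omega^2(1+\omega^2)]\le\frac58$. Hence
\begin{equation}
\label{Gb}
G\ge\tfrac14X^2-\tfrac45X|f|+\tfrac34|f|^2,
\end{equation}
and the right-hand side is positive definite. Next,
\begin{equation}
N\ge\tfrac1{16}|y|^2+\tfrac1{20}|f|^2 .
\end{equation}
Finally, with $q=\lambda/(1+\lambda)$ we have $n=\frac12\lambda y+(\frac12+\frac32q)\lambda\Phi+(\frac14+\frac32q)f$. Since $|q|\le1$,
\begin{equation}
|n|\le\tfrac12\omega|y|+2X+\tfrac74|f| .
\end{equation}

Put $\sigma=\sqrt W>31$ and $J=E+\sigma P$. Equations~\eqref{Pp} and~\eqref{Ep} become
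\begin{equation}
\label{PJ}
P'=J-\sigma P+\frac{\omega^2}{2W}|\phi|^2+G,\qquad
J'=\sigma wP+(\sigma-w)J+S,
\end{equation}
where
\begin{equation}
S=WN+\sigma G+\left[\frac14+\frac{(\sigma+w)\omega^2}{2W}\right]|\phi|^2+\re(\phi\bar n).
\end{equation}
The only term of $S$ that can be negative is bounded by
\begin{equation}
|\phi||n|\le\frac W{16}|y|^2+\frac{\omega^2}{W}|\phi|^2+\frac14|\phi|^2+\left(2X+\frac74|f|\right)^2 .
\end{equation}
The first three terms are absorbed by the corresponding terms of $S$. What remains is
\begin{equation}
\begin{aligned}
S&\ge50|f|^2+31\left(\tfrac14X^2-\tfrac45X|f|+\tfrac34|f|^2\right)-\left(2X+\tfrac74|f|\right)^2\\
&\ge3.75X^2-31.8X|f|+70|f|^2\ge0,
\end{aligned}
\end{equation}
because $31.8^2<1050=4\times3.75\times70$.

Thus Eq.~\eqref{PJ} implies inequalities of the form~\eqref{coop} for every positive $w$. The cone $\{P\ge0,\ J\ge0\}$ is invariant, and $\Phi=y=1$, $f=\phi=0$ is an interior point. By Sec.~\ref{cones}, the cone contains $Y_-(\theta)$ for all $\theta$.

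Set $\gamma=w_2-\sigma/2$, which is positive since $w_2>W$. For large $\theta$ we have $\gamma\le w\le\gamma+\sigma$, and so
\begin{equation}
(J+\gamma P)'\ge(\sigma+\gamma-w)J+\sigma(w-\gamma)P\ge0 .
\end{equation}
If $Y_-$ decayed at $+\infty$, both $P$ and $J$ would vanish for large $\theta$. Equations~\eqref{Gb} and~\eqref{PJ} would give $\phi=\Phi=f=0$ there, and the equation for $\phi$ would give $y=0$. Hence $\mathcal D(i\omega)\ne0$ also for $\omega\ge1$.

\subsection{The Right Half-Plane}

We now bound the possible eigenvalues. Let $w_-=\inf w$ and $w_+=\sup w$. Eliminating $\psi$ from Eq.~\eqref{eig} and taking the Fourier transform, we obtain for an eigenfunction
\begin{equation}
\widehat{(w_+-w)\phi}=Z(k)\widehat\phi,\qquad
Z(k)=w_++x+\frac{Wx^2}{k^2(1+x)},\qquad x=\lambda+ik .
\end{equation}
Here $\re x\ge0$. If $|k|\ge|\lambda|/2$, the inequalities $|x|\le|1+x|$ and $|x|\le|w_++x|$ give $|Z|\ge w_+(1-4W/|\lambda|^2)$. If $0<|k|<|\lambda|/2$, then $\re(Z/x)\ge1$, so $|Z|\ge|x|\ge|\lambda|/2$.

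For large $|\lambda|$, therefore, $\inf|Z|>w_+-w_-$. Plancherel's identity gives $\phi=0$, and then $\psi=0$. All zeros of $\mathcal D$ with $\re\lambda\ge0$ thus lie in a disk whose radius depends only on $W$ and $w_\pm$.

Finally, deform the coefficient according to
\begin{equation}
w_\tau(\theta)=(1-\tau)w(\theta)+\tau\left[w_1+\tfrac12(w_2-w_1)(1+\tanh\theta)\right],
\qquad 0\le\tau\le1 .
\end{equation}
Each $w_\tau$ satisfies the assumptions of Sec.~\ref{statement} and takes values in $[w_-,w_+]$. By Eq.~\eqref{real} and the estimates of this section, its Evans function has no zeros on the imaginary axis, including the origin, or outside a fixed disk. By the argument principle, the number of zeros in the right half-plane does not depend on $\tau$. For $\tau=1$ the coefficient is increasing, and this number is zero by Sec.~\ref{subsonic}. This proves the theorem under condition (b).

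\section{Stable Shocks in the Inverse-Design Approach}

Let us prescribe $W$ and a smooth profile with slope $g=Q'>0$. Suppose that $h=g'/g$ converges exponentially to $1/m_1>0$ at $-\infty$ and to $-1/m_2$ at $+\infty$, where $m_2>1$. Solving Eq.~\eqref{slopes} for $w$ gives Kogan's inverse formula~\cite{kogan} in the form
\begin{equation}
\label{inverse}
w(\theta)=W\rho(\theta)-h(\theta),\qquad
\rho(\theta)=\int_0^\infty e^{-s}\,\frac{g(\theta-s)}{g(\theta)}\,ds .
\end{equation}
The function $\rho$ is positive and satisfies $\rho'=1-(1+h)\rho$. It converges exponentially to $m_1/(m_1+1)$ and $m_2/(m_2-1)$ at the two ends. Hence $w_1<W<w_2$, and the assumptions of Sec.~\ref{statement} hold precisely when
\begin{equation}
\label{adm}
W>\sup_\theta\frac{h(\theta)}{\rho(\theta)} .
\end{equation}
The right-hand side is finite and depends only on the profile.

Condition (b) now shows that \emph{every such profile is realized by a spectrally stable shock as soon as $W\ge10^3$ and Eq.~\eqref{adm} holds}. The profile may have any number of steps and plateaus. In particular, every admissible front of the five-parameter power-logistic family of Ref.~\cite{kogan} is spectrally stable for $W\ge10^3$.

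If $\ln g$ is concave, then $-h$ and $g(\theta-s)/g(\theta)$ are nondecreasing in $\theta$, and so is $w$. Condition (a) then gives \emph{spectral stability for every admissible $W$}. This applies to the hyperbolic-tangent shock. It also applies to the whole two-parameter power-logistic family of Ref.~\cite{kogan}, for which
\begin{equation}
h=\frac{1-n-(1+n)\tanh[\theta/(2m)]}{2m},\qquad m>n>0 .
\end{equation}

In the direct problem, condition (a) holds whenever $V$ is convex or concave between the end states. It also holds whenever $w$ is a convex function of $Q$, since $w$ then keeps increasing along the front once it exceeds $w_1$. The latter case includes every cubic voltage--charge relation with a nonnegative cubic coefficient.

\section{Conclusions}

We classified the traveling fronts of the continuum lossy line for an arbitrary voltage--charge relation. A front exists exactly when the chord condition holds, and it is unique and monotone. The absence of kinks, previously found for prescribed classes of profiles, is a property of the equations themselves.

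For shocks with nonsonic end states, we proved full spectral stability at arbitrary amplitude under either of two conditions. The first requires the sound speed to be nondecreasing in the subsonic part of the front and allows any resistances. The second requires $R_CR_L\le10^{-3}(LU)^2$ and places no restriction on the shape of the increasing voltage--charge relation.

The constant $10^3$ was chosen to keep the estimates short, and we do not claim that it is sharp. For $W<10^3$ and a sound speed that decreases somewhere in the subsonic part, we have not settled the question. There, an instability could only be oscillatory. Sonic end states and nonlinear stability are not treated here.

\end{document}
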